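\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\av}{\operatorname{av}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Donsker--Varadhan large deviations for stochastic generalized porous media equations driven by degenerate L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
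\maketitle

\begin{center}
\begin{minipage}{135mm}
{\bf Abstract.} We prove a long-time large deviation principle (LDP) for the equation $dX=L\Psi(X)dt+dZ$ on a $\sigma$-finite measure space. Here $L$ generates an arbitrary transient symmetric sub-Markovian semigroup, and the conditions on $\Psi$ cover the porous medium equation and the two-phase Stefan problem. The noise $Z$ is a spatially localized L\'evy process with exponential moments, and it may be arbitrarily degenerate. The occupation measures of the temperature $\Psi(X)$ satisfy the full LDP in the Wasserstein distance. The rate function is convex, does not depend on the initial value, and is given by an entropy formula. We assume no compact embedding, spectral gap, damping, strong Feller property or irreducibility. Transience is the sharp condition: for $L=\Delta$ on $\R^d$ and a nonnegative localized source, the LDP holds if and only if $d\geq3$. The rate function of the time-averaged temperature is explicit and does not depend on $\Psi$.

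\vspace{3mm}{\bf Keywords.} stochastic porous media equations; Stefan problem; L\'evy noise; Donsker--Varadhan large deviations; transience; weighted $L^1$ contraction.
\end{minipage}
\end{center}

\section{Introduction}

Throughout, $(E,\mathcal B(E),\mu)$ is a $\sigma$-finite standard measure space, and $L$ generates a strongly continuous semigroup $(P_t)_{t\geq0}$ of symmetric sub-Markovian operators on $L^2(\mu)$. We study the long-time fluctuations of the stochastic generalized porous media equation (SGPME)
\begin{equation}\label{eq}
dX(t)=L\Psi(X(t))dt+dZ(t),\qquad X(0)=x,
\end{equation}
where $\Psi$ is nondecreasing and $Z$ is a L\'evy process. The two basic examples are the porous medium nonlinearity $\Psi(r)=|r|^{m-1}r$, $m\geq1$, and the Stefan nonlinearity
\begin{equation}\label{stefan}
\Psi(r)=c_1(r-\rho)^+-c_2r^-,\qquad c_1,c_2,\rho>0 .
\end{equation}
As in the Stefan problem, we call $X$ the enthalpy and $\Psi(X)$ the temperature. Our aim is a large deviation principle (LDP), as $T\to\infty$, for the occupation measures
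\begin{equation}\label{Pi}
\Pi_T=\frac1T\int_0^T\delta_{\Psi(X(t))}\,dt .
\end{equation}

For the theory of SGPMEs see \cite{BDR,DRRW,RRW,RWX}. Small-noise LDPs on a fixed time interval go back to \cite{RWW} in the Wiener case. Wu and Zhai \cite{WZ} proved such an LDP for L\'evy noise and Lipschitz $\Psi$ on general $\sigma$-finite spaces, without a compact embedding in the Gelfand triple. Their method was extended to locally monotone equations in \cite{WZZ}. Small-noise limits of stationary solutions and of occupation measures of dissipative equations are treated in \cite{LTZ,BC}.

Much less is known about SGPMEs in the regime of Donsker and Varadhan \cite{DV}, where the noise is fixed and time tends to infinity. The closest result is due to Wang, Xiong and Xu \cite{WXX}. They obtain an LDP in the $\tau$-topology for monotone equations, including porous media equations on bounded domains, by the criterion of \cite{Wu}. They allow some multiplicative noise, but need a compact embedding, the strong Feller property and irreducibility. For Navier--Stokes and related equations, the non-degeneracy of the noise has been relaxed step by step \cite{Gourcy,JNPS,PX,NPX,WHZ}. These works use compactness, a spectral gap of the linear part, and controllability.

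None of these tools is available in the setting of \cite{WZ}. On $\R^d$ there is neither compactness nor a spectral gap. Even for the heat equation on $\R^3$ with a constant localized source, the equilibrium decays like $|\xi|^{-1}$ and lies outside the usual state space $H^{-1}$. In the Stefan problem, every function with values in $[0,\rho]$ is an equilibrium of the unforced equation. Finally, the noise may consist of a single Poisson process.

Our main result, Theorem \ref{main}, shows that the transience of $L$ replaces all of these tools. The measures $\Pi_T$ satisfy the full LDP in the Wasserstein distance. The rate function at $\pi$ is the least entropy per unit time of a stationary noise under which the stationary temperature has distribution $\pi$. In particular there is a unique limiting regime, and it is approached with exponentially high probability. For the porous medium equation we also obtain the LDP for $X$ itself (Corollary \ref{cor}). Conversely, Theorem \ref{rec} shows that the LDP fails for recurrent $L$, for every $\Psi$ in our class, as soon as the noise can inject nonnegative mass. To our knowledge, no Donsker--Varadhan principle was known for a nonlinear SGPME on a space of infinite measure, or for one with degenerate noise on a bounded domain.

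The proof starts from an $L^1$ contraction whose weight is a Green potential $w=(-L)^{-1}g$. This estimate is classical for the deterministic equation \cite{V}. Dareiotis, Gess and Tsatsoulis \cite{DGT} used it to prove ergodicity on bounded domains. It implies that restarting the solution from zero changes the temperature, summed over the whole future, by at most the weighted mass $\int|X|w\,d\mu$ that is removed. This mass need not stay bounded. The key step, Proposition \ref{sub}, is that it grows sublinearly in time, at the level of all exponential moments. Another difficulty is that the $L^1$ norm is not smooth and $w$ is not integrable, while $Z$ may have unbounded variation. We handle this by a space-dependent smoothing of the absolute value (Lemma \ref{exp}). We then approximate by independent blocks, in the spirit of \cite{BJ}, and apply Cram\'er's theorem in the Banach space of Arens and Eells \cite{AE}.

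The noise in \eqref{eq} is additive. Remark \ref{sharp} shows that the theorem is false for the general multiplicative noise of \cite{WZ}. We do not treat fast diffusion.

Section \ref{S2} collects preliminaries, and Section \ref{S3} states the hypotheses and results. Section \ref{S4} contains well-posedness and the weighted estimates. Theorem \ref{main} is proved in Section \ref{S5}, and Corollary \ref{cor} and Theorem \ref{rec} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Notation}

We write $L^p=L^p(\mu)$, with norm $|\cdot|_p$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$. For a weight $k\geq0$ put $\|u\|_k=\int|u|k\,d\mu$. We fix once and for all a function $g\in L^1\cap L^\infty$ with $g>0$, and set
\[
\B=L^1(g\mu).
\]
The space $\mathcal P_1(\B)$ consists of the probability measures on $\B$ with finite first moment, and carries the Wasserstein distance $W_1$. The average of a function over a time interval $\Delta$ is denoted by $\av_\Delta$. Constants $C$, $C_\lambda$ may vary from one occurrence to the next.

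\subsection{L\'evy noise and entropy}

Let $U$ be a separable Hilbert space and $Z$ a $U$-valued L\'evy process, with L\'evy measure $\nu$. We realize it on two-sided time. Let $\Sigma$ be the Skorokhod space of c\`adl\`ag paths $[0,1]\to U$ starting at $0$, and put $\Omega=\Sigma^{\mathbb Z}$. The coordinate $\omega_i$ describes the increments of $Z$ on $[i-1,i]$, so the law $\PP$ of the noise is a product measure. The completed $\sigma$-field generated by the increments up to time $t$ is $\mathcal F_t$, and $\tau$ is the shift, $(\tau\omega)_i=\omega_{i+1}$.

Let $R(\cdot\|\cdot)$ denote relative entropy. For $Y\geq0$ and $\lambda>0$ we have
\begin{equation}\label{ent}
\E_qY\leq\lambda^{-1}\big(R(q\|p)+\log\E_pe^{\lambda Y}\big).
\end{equation}
For a probability measure $\Q$ on $\Omega$, let $\Q_N$ be the law of $(\omega_1,\dots,\omega_N)$. If $\Q$ is shift invariant, its entropy per unit time is
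\[
\mathcal H(\Q)=\lim_{N\to\infty}\frac1NR(\Q_N\|\PP_N)=\sup_N\frac1NR(\Q_N\|\PP_N).
\]
Let $\mathcal S^M$ be the set of shift invariant $\Q$ with $\mathcal H(\Q)\leq M$, and $\mathcal S=\bigcup_M\mathcal S^M$. The function $\mathcal H$ is convex and vanishes only at $\PP$, and each $\mathcal S^M$ is weakly compact; see \cite[Section 6.5.3]{DZ}.

\subsection{The operator $L$ and its approximations}

Put $F_{1,2}=D(\sqrt{-L})$ and $\mathscr E(u)=|\sqrt{-L}u|_2^2$. Then $L$ extends to a bounded map from $F_{1,2}$ to its dual $F_{1,2}^*\supset L^2$. If $\Theta\in W^{1,2}(a,T;L^2)\cap L^2(a,T;D(L))$ and $\Theta(a)=0$, the spectral theorem gives
\begin{equation}\label{chain}
\int_a^t\langle L\Theta,\Theta'\rangle ds=-\tfrac12\mathscr E(\Theta(t)).
\end{equation}
For $\kappa>0$ let $G_\kappa=(\kappa-L)^{-1}$. The operator $\kappa G_\kappa$ is a positive contraction on every $L^p$. For $k\geq0$ put $Gk=\int_0^\infty P_tk\,dt$, so that $G_\kappa k\uparrow Gk$ as $\kappa\downarrow0$. We write
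\[
w=Gg,\qquad \phi=G_1g,\qquad J_n=nG_n,\qquad L_n=n(J_n-1)=LJ_n .
\]
Note that $0<\phi\leq w$, $\phi\in L^\infty$ and $|\phi|_1\leq|g|_1$. The following facts are standard; compare \cite{BS}.

\begin{lemma}\label{kato}
Let $u\in L^2$.
\begin{enumerate}
\item[(i)] If $|s|\leq1$ and $su=|u|$, then $sL_nu\leq L_n|u|$.
\item[(ii)] If $\mu(A)<\infty$, $u\geq0$ on $A$ and $u\leq0$ off $A$, then $\langle L_nu,1_A\rangle\leq0$.
\item[(iii)] If $\alpha,\gamma$ are nondecreasing Lipschitz functions vanishing at $0$, then $\langle L_n\alpha(u),\gamma(u)\rangle\leq0$.
\item[(iv)] If also $u\in L^1$, then $|L_nu^+|_1\leq2|L_nu|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $|J_nu|\leq J_n|u|$, and (ii) from the symmetry of $J_n$ and $0\leq J_n1_A\leq1$. By (ii), $\langle L_n1_A,1_{A'}\rangle$ is nonpositive for nested sets and nonnegative for disjoint sets. This gives (iii), by the formula
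\begin{equation}\label{layer}
\alpha(u)=\int_0^\infty\big(\alpha'(r)1_{\{u>r\}}-\alpha'(-r)1_{\{u<-r\}}\big)dr
\end{equation}
and its analogue for $\gamma$. For (iv), use $L_nu^+\geq1_{\{u>0\}}L_nu$ and $\int L_nu^+d\mu\leq0$.
\end{proof}

\section{Hypotheses and main results}\label{S3}

We use the following hypotheses.

\medskip
\noindent\textbf{(H1)} $\Psi:\R\to\R$ is nondecreasing and onto, $\Psi(0)=0$, and for some $c_0\geq1$,
\[
|\Psi(r)-\Psi(r')|\leq c_0e^{c_0(|r|\vee|r'|)}|r-r'|,\qquad r,r'\in\R .
\]
\textbf{(H2)} $U$ is continuously embedded in $L^1\cap L^\infty$, and $\E e^{\lambda|Z(1)|_U}<\infty$ for all $\lambda>0$.

\medskip
\noindent\textbf{(H3)} \textbf{(i)} $w\in L^\infty$. \quad\textbf{(ii)} $|z/\phi|_2\leq C|z|_U$ for all $z\in U$.

\begin{remark}\label{examples}
A function $g$ satisfying \textbf{(H3)(i)} exists if and only if $(P_t)$ is transient; see \cite{Getoor} and \cite[Section 1.5]{FOT}. This covers Dirichlet Laplacians on arbitrary bounded open sets, non-parabolic manifolds, and transient graphs and fractals.

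Condition \textbf{(H3)(ii)} says that the noise is localized in space. It holds when $U$ is spanned by finitely many bounded functions supported in a set $\{\phi\geq c\}$, $c>0$, and these sets exhaust $E$. For $L=-(-\Delta)^\alpha$ on $\R^d$ with $0<\alpha\leq1$ and $d>2\alpha$, take $g(\xi)=(1+|\xi|^2)^{-(d+1)/2}$. Then $\phi\geq cg$, and one may take $U=\{z:z/g\in H^s(\R^d)\}$ with $s>d/2$.

The process $Z$ may have a drift, a Gaussian part and jumps of unbounded variation. No lower bound on the noise is imposed.
\end{remark}

Put $j_\beta(r)=\cosh(\beta r)-1$. An $L^2$-valued random variable $\chi$ is called \emph{admissible} if $\E\int j_\beta(\chi)d\mu<\infty$ for all $\beta>0$. Every $x\in L^1\cap L^\infty$ is admissible.

\begin{definition}
A solution on $[a,\infty)$ with $\mathcal F_a$-measurable initial value $\chi$ is an adapted c\`adl\`ag $F_{1,2}^*$-valued process $X$ with the following properties for every $T>a$. Both $X$ and $\Psi(X)$ belong to $L^2([a,T]\times\Omega;L^2)$. Almost surely, $\int_a^\cdot\Psi(X)ds\in C([a,T];F_{1,2})$ and
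\[
X(t)=\chi+L\int_a^t\Psi(X(s))ds+Z(t)-Z(a),\qquad a\leq t\leq T .
\]
\end{definition}

\begin{theorem}\label{wp}
Assume \textbf{(H1)} and \textbf{(H2)}. For each admissible $\chi$ there is a unique solution $X$, and $X(t)$ is admissible for every $t$.
\end{theorem}

For an integer $a$, let $X^a$ be the solution on $[a,\infty)$ with $X^a(a)=0$. By the construction in Section \ref{S4}, for integers $b>a$ the variables $X^a(b)$ and $\Psi(X^a)|_{[b-1,b]}$ are Borel functions of $(\omega_{a+1},\dots,\omega_b)$. We choose these functions compatibly with the shift. If $\Q\in\mathcal S$, then $\Q\ll\PP$ on any finite set of coordinates, so they are also well defined $\Q$-a.s.

\begin{definition}
A rate function on a Polish space $\mathcal U$ is a map $I:\mathcal U\to[0,\infty]$ with compact level sets. A family $(Y_T)$ satisfies the LDP with rate function $I$ if, for every Borel set $A$,
\[
-\inf_{A^\circ}I\leq\liminf_{T\to\infty}\frac1T\log\PP(Y_T\in A)\leq\limsup_{T\to\infty}\frac1T\log\PP(Y_T\in A)\leq-\inf_{\bar A}I .
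\]
\end{definition}

Here is our main theorem. The map $\Gamma$ in part (a) plays the role that the skeleton equation plays in \cite{WZ}.

\begin{theorem}\label{main}
Assume \textbf{(H1)}--\textbf{(H3)}.
\begin{enumerate}
\item[(a)] For every $\Q\in\mathcal S$, the limit $\vartheta^*=\lim_{a\to-\infty}\Psi(X^a)$ exists $\Q$-a.s.\ in $L^1_{\rm loc}(\R;\B)$, and
\[
\Gamma(\Q):=\E_\Q\int_0^1\delta_{\vartheta^*(t)}\,dt\in\mathcal P_1(\B).
\]
\item[(b)] For every $x\in L^1\cap L^\infty$, the occupation measures \eqref{Pi} satisfy the LDP on $(\mathcal P_1(\B),W_1)$ with the rate function
\[
I(\pi)=\inf\{\mathcal H(\Q):\Q\in\mathcal S,\ \Gamma(\Q)=\pi\},\qquad\inf\emptyset=\infty .
\]
This function is convex, does not depend on $x$, and vanishes only at $\Gamma(\PP)$.
\end{enumerate}
\end{theorem}

By symmetry, $\|G|u|\|_g=\|u\|_w$. Hence $G$ extends to a contraction from $L^1(w\mu)$ to $\B$.

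\begin{corollary}\label{cor}
Assume \textbf{(H1)}--\textbf{(H3)} and let $x\in L^1\cap L^\infty$.
\begin{enumerate}
\item[(i)] The mean temperature $\frac1T\int_0^T\Psi(X(t))dt$ satisfies the LDP on $\B$ with the rate function
\[
\bar I(y)=\sup_{k\in L^\infty}\Big\{\int ykg\,d\mu-\log\E\exp\int(GZ(1))kg\,d\mu\Big\},
\]
which does not depend on $\Psi$.
\item[(ii)] Let $\Psi(r)=|r|^{m-1}r$ with $m\geq1$. Then $\frac1T\int_0^T\delta_{X(t)}dt$ satisfies the LDP in the Wasserstein space of order $m$ over $L^m(g\mu)$, with rate function $\pi\mapsto I(\pi\circ\Psi^{-1})$.
\end{enumerate}
\end{corollary}

The next theorem shows that transience cannot be dropped.

\begin{theorem}\label{rec}
Assume \textbf{(H1)} and \textbf{(H2)}, and let $L$ be recurrent, so that $Gg=\infty$ a.e. Suppose that $\nu$ charges the cone of nonnegative functions, or that the Cameron--Martin space of the Gaussian part of $Z$ contains a nonzero nonnegative function. Then, for every $x\in L^1\cap L^\infty$, the family $(\Pi_T)$ satisfies no LDP on $\mathcal P_1(\B)$.
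\end{theorem}

For example, let $L=-(-\Delta)^\alpha$ on $\R^d$, with $g$ as in Remark \ref{examples}. Let $Z=\sigma\ell$, where $0\neq\sigma\in C_c(\R^d)$, $\sigma\geq0$, and $\ell$ is a real Brownian motion or a Poisson process. For every $\Psi$ satisfying \textbf{(H1)}, the LDP holds if and only if $d>2\alpha$.

\begin{remark}\label{sharp}
Three examples explain the form of Theorem \ref{main}. In each of them $E$ is a single point and $L=-1$.

(i) \emph{The temperature cannot be replaced by the enthalpy.} Take \eqref{stefan} with $\rho>4$ and $x=0$, and let $Z$ have jumps of sizes $2$ and $3$, each at rate one. With probability at least $ce^{-2T}$ the process $X$ stays at $2$ during $[1,T]$, and likewise at $3$. It never comes near both points. So a rate function for the occupation measures of $X$ would be finite at $\delta_2$ and $\delta_3$, and infinite at their midpoint. See \cite{Daures} for such non-convexity in reducible Markov chains.

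(ii) \emph{Some exponential moments do not suffice.} Let $\Psi(r)=r$, $x=0$, and let $Z$ be compound Poisson with standard exponential jumps. With probability at least $ce^{-T}$, a jump larger than $T$ occurs before time $1$. On this event $\int(y-K)^+\Pi_T(dy)\geq1/4$, for any fixed $K$ and large $T$. So the level set $\{I\leq1\}$ could not be uniformly integrable.

(iii) \emph{Multiplicative noise must be restricted.} Let $\ell$ be a standard Poisson process. The equation $dX=-Xdt+X(t-)(d\ell-dt)$, $X(0)=1$, belongs to the class of \cite{WZ} and has the solution $e^{-2t}2^{\ell(t)}$. The event $\{\ell(T/2)\geq6T\}$ has probability at least $e^{-CT}$, and on it $X\geq e^{2T}$ throughout $[T/2,T]$. So no LDP holds.
\end{remark}

We close this section with a moment bound for the noise and two known results.

\begin{lemma}\label{levy}
Under \textbf{(H2)}, $\E\big[|Z(h)|_U^2e^{\lambda|Z(h)|_U}\big]\leq C_\lambda h$ for $0<h\leq1$ and $\lambda>0$.
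\end{lemma}

\begin{proof}
Let $\psi(z)=\cosh(\lambda|z|_U)-1$, and let $\tilde Z$ be the difference of two independent copies of $Z$. For $k\geq1$ we have $|y+z|_U^{2k}+|y-z|_U^{2k}\geq2|y|_U^{2k}+2|z|_U^{2k}$. Hence $t\mapsto\E\psi(\tilde Z(t))$ is superadditive. Together with Jensen's inequality this gives
\[
\E\psi\big(Z(h)-h\E Z(1)\big)\leq\E\psi(\tilde Z(h))\leq2h\,\E\psi(\tilde Z(1)).
\]
The claim follows because $\lambda$ is arbitrary.
\end{proof}

\begin{lemma}[{\cite[Section 5]{DV}, \cite[Section 3.3]{DS}}]\label{cramer}
Let $F$ be a Borel map from a Polish probability space $(\Sigma',p)$ to a separable Banach space, with $\E_pe^{\lambda\|F\|}<\infty$ for all $\lambda$. The means of $k$ independent copies of $F$ satisfy the LDP as $k\to\infty$. The rate function is $y\mapsto\inf\{R(q\|p):\E_qF=y\}$, and it equals the Legendre transform of the logarithmic moment generating function of $F$.
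\end{lemma}

\begin{lemma}[{\cite[Theorem 4.2.16]{DZ}}]\label{approx}
Let $Y_T$ and $Y_T^N$ take values in a Polish space $(\mathcal U,d)$. Suppose that $(Y_T^N)_T$ satisfies the LDP with rate function $I_N$, and that
\[
\lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\log\PP\big(d(Y_T,Y_T^N)>\delta\big)=-\infty\quad\text{for all }\delta>0 .
\]
Put $I'(y)=\sup_{\delta>0}\liminf_N\inf_{d(y,y')<\delta}I_N(y')$. If $I'$ has compact level sets and $\inf_AI'\leq\limsup_N\inf_AI_N$ for every closed $A$, then $(Y_T)$ satisfies the LDP with rate function $I'$.
\end{lemma}

\section{Well-posedness and weighted estimates}\label{S4}

Hypotheses \textbf{(H1)} and \textbf{(H2)} are in force throughout this section.

\subsection{Proof of Theorem \ref{wp}}

Let $\Psi_n(r)=\Psi((r\wedge n)\vee(-n))$. Consider the approximating equations
\begin{equation}\label{app}
X_n(t)=\chi+\int_a^tL_n\vartheta_n(s)ds+Z(t)-Z(a),\qquad\vartheta_n=\Psi_n(X_n).
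\end{equation}
The map $L_n\Psi_n$ is Lipschitz on $L^2$. So \eqref{app} has a unique pathwise solution, which is c\`adl\`ag in $L^2$ and satisfies $\E\sup_{t\leq T}|X_n(t)|_2^2<\infty$. The next lemma takes the place of It\^o's formula.

\begin{lemma}\label{ito}
Let $\Phi:L^2\to[0,\infty)$ be convex and continuously differentiable, with $|\Phi'(u)|_2\leq C(1+|u|_2)$. Put
\[
M(t)=\Phi(X_n(t))-\Phi(\chi)-\int_a^t\langle\Phi'(X_n),L_n\vartheta_n\rangle ds .
\]
\begin{enumerate}
\item[(i)] Suppose that $\E\Phi(u+Z(h))\leq\Phi(u)+Kh(1+\Phi(u))$ for $u\in L^2$ and $h\leq1$. Then $\E M(t)\leq K\int_a^t(1+\E\Phi(X_n(s)))ds$.
\item[(ii)] Suppose that, for $u\in L^2$ and $z\in U$,
\[
|\Phi(u+z)-\Phi(u)|\leq K|z|_U,\qquad\Phi(u+z)-\Phi(u)-\langle\Phi'(u),z\rangle\leq K|z|_U^2 .
\]
Then $\E e^{\lambda M(t)}\leq e^{C(t-a)}$ for $\lambda>0$, where $C$ depends only on $K$, $\lambda$ and $Z$.
\end{enumerate}
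\end{lemma}

\begin{proof}
Divide $[a,t]$ into intervals $[t_i,t_{i+1}]$ of length $h$, and put
\[
D_i=\Phi\big(X_n(t_i)+Z(t_{i+1})-Z(t_i)\big)-\Phi(X_n(t_i)).
\]
Convexity gives
\[
\Phi(X_n(t))-\Phi(\chi)-\sum_i\int_{t_i}^{t_{i+1}}\langle\Phi'(X_n(t_{i+1})),L_n\vartheta_n(s)\rangle ds\leq\sum_iD_i .
\]
As $h\to0$, the left-hand side tends to $M(t)$, both a.s.\ and in $L^1(\Omega)$, by right continuity and dominated convergence. Taking expectations proves (i).

In case (ii), Lemma \ref{levy} gives $\E(D_i|\mathcal F_{t_i})\leq Ch$. Since $e^y\leq1+y+y^2e^{|y|}$, the same lemma gives $\E(e^{\lambda D_i}|\mathcal F_{t_i})\leq1+Ch$. Iterate and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
Write $\mathcal L=L^2([a,T]\times\Omega;L^2)$.

\emph{Step 1: a priori bounds.} Fix $\beta\geq c_0$ and $l\geq n$. Define $j$ by $j(0)=j'(0)=0$ and $j''(r)=\beta^2\cosh(\beta(|r|\wedge l))$. Then
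\[
j''\leq\beta^2(1+j),\qquad|j'|\leq\beta(1+j),\qquad j''(r+y)\leq e^{\beta|y|}j''(r).
\]
For $\Phi(u)=\int j(u)d\mu$ we deduce
\begin{align*}
|\langle\Phi'(u),z\rangle|&\leq\beta\big(|z|_1+|z|_\infty\Phi(u)\big),\\
\Phi(u+z)-\Phi(u)-\langle\Phi'(u),z\rangle&\leq\beta^2e^{\beta|z|_\infty}\big(|z|_2^2+|z|_\infty^2\Phi(u)\big).
\end{align*}
We use the first bound with $z=\E Z(h)=h\E Z(1)$, and the second with $z=Z(h)$. By Lemma \ref{levy}, the hypothesis of Lemma \ref{ito}(i) holds with $K$ independent of $l$ and $n$.

The function $2c_0j'-\Psi_n$ is nondecreasing, and $0\leq1-J_n\leq1$ as an operator on $L^2$. So Lemma \ref{kato}(iii) gives
\[
-2c_0\langle j'(X_n),L_n\vartheta_n\rangle\geq-\langle\vartheta_n,L_n\vartheta_n\rangle\geq n|J_n\vartheta_n-\vartheta_n|_2^2 .
\]
Apply Gronwall's lemma and let $l\to\infty$. Uniformly in $n$, we obtain
\begin{equation}\label{apriori}
\sup_{a\leq t\leq T}\E\int j_\beta(X_n(t))d\mu+n\|J_n\vartheta_n-\vartheta_n\|_{\mathcal L}^2\leq C .
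\end{equation}

\emph{Step 2: convergence.} Take $\beta=2c_0+2$. By \textbf{(H1)}, for all $l\geq0$,
\begin{align}
\Psi(r)^21_{\{|r|>l\}}&\leq Ce^{-l}j_\beta(r),\label{t1}\\
|\Psi(r)-\Psi(r')|^2&\leq c_0e^{c_0l}(r-r')(\Psi(r)-\Psi(r'))+Ce^{-l}(j_\beta(r)+j_\beta(r')).\label{t2}
\end{align}
By \eqref{apriori} and \eqref{t1}, both $\vartheta_n-\Psi(X_n)$ and $e_n:=J_n\vartheta_n-\Psi(X_n)$ tend to $0$ in $\mathcal L$. Put $\Theta_n=\int_a^\cdot J_n\vartheta_nds$, so that $X_n-X_m=L(\Theta_n-\Theta_m)$. Then \eqref{chain} gives
\[
\tfrac12\mathscr E(\Theta_n(t)-\Theta_m(t))+\int_a^t\langle X_n-X_m,\Psi(X_n)-\Psi(X_m)\rangle ds=-\int_a^t\langle X_n-X_m,e_n-e_m\rangle ds .
\]
Both terms on the left are nonnegative, and $(X_n)$ is bounded in $\mathcal L$. Hence their suprema over $t\leq T$ tend to $0$ in $L^1(\Omega)$ as $n,m\to\infty$.

By \eqref{t2} and \eqref{apriori}, $\Psi(X_n)$ converges in $\mathcal L$ to some $\vartheta$. It follows that $\Theta_n\to\Theta=\int_a^\cdot\vartheta\,ds$ in $L^2(\Omega;C([a,T];F_{1,2}))$. Put $X=\chi+L\Theta+Z-Z(a)$. By \eqref{apriori}, $X_n\rightharpoonup X$ in $\mathcal L$. The operator $u\mapsto\Psi(u)$ is maximal monotone in $\mathcal L$, so its graph is weakly--strongly closed, and $\vartheta=\Psi(X)$. Thus $X$ is a solution, and
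\begin{equation}\label{conv}
\vartheta_n\to\Psi(X)\ \text{ in }\mathcal L,\qquad X_n(t)\rightharpoonup X(t)\ \text{ in }L^2(\Omega;L^2)\ \text{ for each }t .
\end{equation}
By \eqref{apriori} and weak lower semicontinuity, $X(t)$ is admissible.

\emph{Step 3: uniqueness.} We use Oleinik's argument; see \cite{V}. For two solutions $X$ and $Y$, put $\Theta=\int_a^\cdot(\Psi(X)-\Psi(Y))ds$, so that $X-Y=L\Theta$. By \eqref{chain} and monotonicity, $\mathscr E(\Theta(t))\leq0$. Hence $L\Theta=0$.
\end{proof}

By uniqueness, the restriction of a solution $X$ to $[s,\infty)$ is the limit, in the sense of \eqref{conv}, of the approximations started from $X(s)$ at time $s$.

We shall need two more facts which do not use transience.

\begin{lemma}\label{L2}
Let $X$ solve \eqref{eq} with $x\in L^1\cap L^\infty$. There is a constant $C$ such that, for all $T\geq1$, $C_*>0$ and all intervals $\Delta\subset[0,T]$,
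\[
\PP\big(\av_\Delta|X|_2^2>C_*^2T^2\big)\leq2e^{(C-C_*)T}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{ito}(ii) to $\Phi(u)=(1+|u|_2^2)^{1/2}$. The drift term is nonpositive by Lemma \ref{kato}(iii). With \eqref{conv} we get $\E e^{|X(t)|_2}\leq e^{CT}$ for $t\leq T$. The function $y\mapsto\cosh\sqrt y$ is convex, so $\E\cosh\big((\av_\Delta|X|_2^2)^{1/2}\big)\leq e^{CT}$. Now use Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{local}
Let $0\leq k\in L^1\cap L^\infty$ and $C_*,\eta>0$. There is a constant $C_0$ with the following property. If $T\geq1$, $\Delta$ is a bounded interval, and $u\in L^2(\Delta;L^2)$ satisfies
\[
\av_\Delta|u|_2^2\leq C_*^2T^2,\qquad\av_\Delta\|\Psi(u)\|_g\leq C_*,
\]
then $\av_\Delta\|u\|_k\leq C_0+\eta T$.
\end{lemma}

\begin{proof}
Put $\psi(l)=\min(\Psi(l),-\Psi(-l))$. It tends to infinity because $\Psi$ is onto. For $K>0$ and large $l$,
\[
\int_{\{|u(t)|>l\}}k^2d\mu\leq\int_{\{k^2>Kg\}}k^2d\mu+\frac K{\psi(l)}\|\Psi(u(t))\|_g .
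\]
By the Cauchy--Schwarz inequality,
\[
\av_\Delta\|u\|_k\leq l|k|_1+C_*T\Big(\int_{\{k^2>Kg\}}k^2d\mu+\frac{KC_*}{\psi(l)}\Big)^{1/2}.
\]
Choose first $K$ and then $l$ large.
\end{proof}

\subsection{Estimates with a Green weight}

For the rest of this section we also assume \textbf{(H3)}. If $0\leq k\in L^1\cap L^\infty$ and $Gk$ is bounded, then $|\kappa G_\kappa k|_2^2\leq\kappa|Gk|_\infty|k|_1$. Therefore
\begin{equation}\label{kappa}
LG_\kappa k=\kappa G_\kappa k-k\longrightarrow-k\quad\text{in }L^2\text{ as }\kappa\downarrow0 .
\end{equation}

\begin{lemma}\label{contr}
Let $k$ be as above, and let $X,Y$ be solutions with admissible initial values. For fixed times $s\leq t$ at which both are defined, almost surely,
\begin{equation}\label{K}
\|X(t)-Y(t)\|_{Gk}+\int_s^t\|\Psi(X)-\Psi(Y)\|_k\,dr\leq\|X(s)-Y(s)\|_{Gk}.
\end{equation}
\end{lemma}

\begin{proof}
Start the approximations at time $s$. The difference $D=X_n-Y_n$ is absolutely continuous in time, with $D'=L_nf_n$, where $f_n=\Psi_n(X_n)-\Psi_n(Y_n)$. Since $\sgn(D)f_n=|f_n|$, Lemma \ref{kato}(i) gives $|D|'\leq L_n|f_n|$. Testing with $v=G_\kappa k$ yields
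\[
\|D(t)\|_v\leq\|X(s)-Y(s)\|_v+\int_s^t\langle|f_n|,L_nv\rangle dr .
\]
We have $L_nv\to Lv$ in $L^2$. The set of pairs $(u,y)\in L^2(\Omega;L^2)\times L^2(\Omega)$ with $\|u\|_v\leq y$ a.s.\ is convex and closed, hence weakly closed. So \eqref{conv} allows us to let $n\to\infty$. Then let $\kappa\downarrow0$, using \eqref{kappa} and monotone convergence.
\end{proof}

\begin{lemma}\label{exp}
For all $\lambda>0$ and $t\geq0$,
\[
\E\exp\Big(\lambda\|X^0(t)\|_w+\lambda\int_0^t\|\Psi(X^0(s))\|_gds\Big)\leq e^{C_\lambda(1+t)} .
\]
\end{lemma}

\begin{proof}
Fix $\kappa>0$ and let $v=G_\kappa g$. All constants below are independent of $\kappa$ and $n$. For $r>0$ put
\[
\epsilon(r)=(r^{-1/2}-1)^+,\qquad v_r=(v-\epsilon(r)\phi)^+,
\]
and set $v_0=0$. Then $v_r$ is nondecreasing in $r$, and $v_r=v$ for $r\geq1$. Where $v_r>0$ and $r<1$ we have $r^{-1/2}<1+v/\phi$. Hence
\[
0\leq\partial_rv_r\leq\tfrac12\phi\,(1+v/\phi)^3\leq4|w|_\infty^3\phi^{-2}.
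\]
Define the convex functional
\[
\Phi(u)=\int_E\int_0^{|u(\xi)|}v_r(\xi)\,dr\,\mu(d\xi),\qquad\Phi'(u)=\sgn(u)\,v_{|u|}.
\]
Its gradient is dominated by $v\in L^2$, and is therefore continuous and bounded. The first-order increments of $\Phi$ are bounded by $\|z\|_w$, and the second-order remainders by $2|w|_\infty^3|z/\phi|_2^2$. So Lemma \ref{ito}(ii) applies, by \textbf{(H2)} and \textbf{(H3)}. Since $v-v_r\leq\epsilon(r)\phi$ and $\int_0^1\epsilon(r)dr=1$, we also have
\begin{equation}\label{low}
\Phi(u)\geq\|u\|_v-|g|_1 .
\end{equation}

We turn to the drift. The function $\Phi'(u)-v_r$ is nonnegative on $\{u>r\}$ and nonpositive elsewhere. By Lemma \ref{kato}(ii), applied to $u$ and to $-u$,
\[
\pm\langle L_n\Phi'(u),1_{\{\pm u>r\}}\rangle\leq\langle L_nv_r,1_{\{\pm u>r\}}\rangle .
\]
Put $m_r=\Psi_n'(r)1_{\{u>r\}}+\Psi_n'(-r)1_{\{u<-r\}}$, so that $\int_0^\infty m_rdr=|\Psi_n(u)|$. Formula \eqref{layer} gives
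\[
\langle\Phi'(u),L_n\Psi_n(u)\rangle\leq\int_0^\infty\langle L_nv_r,m_r\rangle dr=\langle L_nv,|\Psi_n(u)|\rangle+\int_0^1\langle L_n(v_r-v),m_r\rangle dr .
\]
For $r\leq1$ we have $0\leq m_r\leq c_0e^{c_0}$. The functions $L_nv=J_n(\kappa v-g)$ and $L_n\phi=J_n(\phi-g)$ have $L^1$ norms at most $2|g|_1$. So Lemma \ref{kato}(iv) gives $|L_nv_r|_1\leq4(1+\epsilon(r))|g|_1$, which is integrable on $(0,1)$. Thus
\[
\langle\Phi'(u),L_n\Psi_n(u)\rangle\leq\langle L_nv,|\Psi_n(u)|\rangle+C .
\]
Together with \eqref{low} and Lemma \ref{ito}(ii), this yields
\[
\E\exp\Big(\lambda\|X_n(t)\|_v-\lambda\int_0^t\langle L_nv,|\vartheta_n|\rangle ds\Big)\leq e^{C_\lambda(1+t)}
\]
for the approximations of $X^0$. The functional $(u,y)\mapsto\E\exp(\lambda\|u\|_v+\lambda y)$ is convex and lower semicontinuous on $L^2(\Omega;L^2)\times L^2(\Omega)$. So we may let $n\to\infty$ by \eqref{conv}. Finally let $\kappa\downarrow0$, using \eqref{kappa} and Fatou's lemma.
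\end{proof}

\subsection{Sublinear growth of the weighted mass}

\begin{proposition}\label{sub}
For $N\in\mathbb N$ put $a_\lambda(N)=\log\E\exp(\lambda\|X^0(N)\|_w)$. Then $a_\lambda(N)/N\to0$ as $N\to\infty$, for every $\lambda>0$.
\end{proposition}

\begin{proof}
Write $X=X^0$, $Y(t)=X^{\lfloor t\rfloor}(t)$ and $\zeta_i=X^{i-1}(i)$. The $\zeta_i$ are independent and identically distributed, and $\|\zeta_1\|_w$ has all exponential moments by Lemma \ref{exp}.

\emph{Step 1: a pathwise bound.} For $s>0$ we split the weight:
\[
w=P_sw+k_s,\qquad P_sw=G(P_sg),\qquad k_s=\int_0^sP_rg\,dr\in L^1\cap L^\infty .
\]
The mass weighted by $P_sw$ will be small because $P_sw\downarrow0$ as $s\to\infty$. The mass weighted by $k_s$ will be controlled by Lemma \ref{local}.

The solutions $X^{i-1}$ and $X^i$ differ by $\zeta_i$ at time $i$. Apply \eqref{K} with $k=P_sg$ to each such pair and add. For $t\leq N$ this gives
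\[
\|X(t)\|_{P_sw}\leq\|Y(t)\|_w+\sum_{i\leq N}\|\zeta_i\|_{P_sw}.
\]
In the same way, $\|X^{\lfloor t\rfloor}(N)\|_w\leq\sum_{\lfloor t\rfloor<i\leq N}\|\zeta_i\|_w$. Applying \eqref{K} to $X$ and $X^{\lfloor t\rfloor}$ on $[t,N]$, we get
\[
\|X(N)\|_w\leq\|X(t)\|_w+\|Y(t)\|_w+\sum_{\lfloor t\rfloor<i\leq N}\|\zeta_i\|_w .
\]
By Fubini's theorem, these inequalities hold almost surely for almost every $t$. Let $0<\delta<1$, $m=\lceil\delta N\rceil$ and $\Delta=[N-m,N]$. Averaging over $t\in\Delta$ gives
\begin{equation}\label{four}
\|X(N)\|_w\leq\sum_{N-m<i\leq N}\|\zeta_i\|_w+2\av_\Delta\|Y\|_w+\sum_{i\leq N}\|\zeta_i\|_{P_sw}+\av_\Delta\|X\|_{k_s}.
\end{equation}

\emph{Step 2: the four terms.} Fix $M,\eta>0$ and put $\theta=(M+1)/\eta$. Call a sequence of events \emph{rare} if its probabilities are $O(e^{-MN})$.

Choose $\delta$ with $\delta a_\theta(1)\leq1$. By Chebyshev's inequality, the first sum in \eqref{four} exceeds $\eta N$ only on rare events.

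By Jensen's inequality and Lemma \ref{exp}, $\E\exp(\theta\av_\Delta\|Y\|_w)$ is bounded in $N$. So $\{\av_\Delta\|Y\|_w>\eta N\}$ is rare.

By dominated convergence, we can fix $s$ with $\E\exp(\theta\|\zeta_1\|_{P_sw})\leq e$. Then the second sum exceeds $\eta N$ only on rare events.

By Lemmas \ref{L2} and \ref{exp}, and since $m\geq\delta N$, there is a constant $C_*$ such that
\[
\av_\Delta|X|_2^2\leq C_*^2N^2,\qquad\av_\Delta\|\Psi(X)\|_g\leq C_*
\]
outside rare events. There Lemma \ref{local} bounds the last term in \eqref{four} by $C_0+\eta N$.

Altogether, $\PP(\|X(N)\|_w>C_0+5\eta N)\leq Ce^{-MN}$.

\emph{Step 3: exponential moments.} By the Cauchy--Schwarz inequality and Lemma \ref{exp},
\[
\E e^{\lambda\|X(N)\|_w}\leq e^{\lambda(C_0+5\eta N)}+\big(Ce^{-MN}e^{C_{2\lambda}(1+N)}\big)^{1/2}.
\]
Taking $M\geq C_{2\lambda}$ gives $\limsup_Na_\lambda(N)/N\leq5\lambda\eta$. Since $a_\lambda\geq0$ and $\eta$ is arbitrary, the proof is complete.
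\end{proof}

\section{Large deviations---Proof of Theorem \ref{main}}\label{S5}

Let $\mathrm{Lip}_0(\B)$ be the Banach space of Lipschitz functions on $\B$ which vanish at $0$. Let $\mathcal X$ be the closed linear span of the evaluations $\delta_y$ in its dual. This is a separable Banach space, and
\[
\|\delta_y-\delta_{y'}\|_{\mathcal X}=\|y-y'\|_g,\qquad\|\delta_y\|_{\mathcal X}=\|y\|_g .
\]
By Kantorovich duality, $\pi\mapsto\int\delta_y\,\pi(dy)$ embeds $(\mathcal P_1(\B),W_1)$ isometrically as a closed convex subset of $\mathcal X$.

For integers $N,i\geq1$ and $T\geq N$, define
\[
\Xi_i^N=\frac1N\int_{(i-1)N}^{iN}\delta_{\Psi(X^{(i-1)N}(t))}\,dt,\qquad\Pi_T^N=\frac1{\lfloor T/N\rfloor}\sum_{i\leq T/N}\Xi_i^N .
\]
For fixed $N$, the $\Xi_i^N$ are independent and identically distributed. Their norms have all exponential moments by Lemma \ref{exp}. By Lemma \ref{cramer}, $(\Pi_T^N)_T$ satisfies the LDP on $\mathcal P_1(\B)$ with the rate function
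\[
I_N(\pi)=\frac1N\inf\big\{R(q\|\PP_N):\E_q\Xi_1^N=\pi\big\}.
\]
We shall verify the following.

\begin{Condition}\label{cond}
(a) For every $\delta>0$,
\[
\lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\log\PP\big(W_1(\Pi_T,\Pi_T^N)>\delta\big)=-\infty .
\]
(b) Theorem \ref{main}(a) holds, and:
\begin{enumerate}
\item[(b1)] $\Gamma$ is continuous on each $\mathcal S^M$;
\item[(b2)] for $\Q\in\mathcal S$ there are $\pi_N\to\Gamma(\Q)$ with $I_N(\pi_N)\leq\mathcal H(\Q)$;
\item[(b3)] if $N_j\to\infty$ and $I_{N_j}(\pi_j)<M$, then a subsequence of $(\pi_j)$ converges to a point of $\Gamma(\mathcal S^M)$.
\end{enumerate}
\end{Condition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Condition \ref{cond}]
By (b1) and compactness, $\{I\leq M\}=\Gamma(\mathcal S^M)$, and this set is compact. Let $I'$ be as in Lemma \ref{approx}. Then (b2) gives $I'\leq I$, and (b3) gives $I\leq I'$. Property (b3) also gives $\inf_AI\leq\limsup_N\inf_AI_N$ for closed $A$. The LDP now follows from (a) and Lemma \ref{approx}.

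The map $\Gamma$ is affine and $\mathcal H$ is convex, so $I$ is convex. Finally, $\{I=0\}=\Gamma(\mathcal S^0)=\{\Gamma(\PP)\}$.
\end{proof}

\subsection{Proof of (a) in Condition \ref{cond}}

Let $k=\lfloor T/N\rfloor$ and $\zeta_i^N=X^{(i-1)N}(iN)$. For $lN\leq t<(l+1)N$ we have
\[
\Psi(X)-\Psi(X^{lN})=\Psi(X)-\Psi(X^0)+\sum_{i=1}^l\big(\Psi(X^{(i-1)N})-\Psi(X^{iN})\big).
\]
Integrate in time, and apply \eqref{K} with weight $Gg=w$ to each difference. This gives
\[
\int_0^T\big\|\Psi(X(t))-\Psi(X^{N\lfloor t/N\rfloor}(t))\big\|_gdt\leq\|x\|_w+\sum_{i=1}^k\|\zeta_i^N\|_w .
\]
Taking the last incomplete block into account, we obtain
\[
T\,W_1(\Pi_T,\Pi_T^N)\leq\|x\|_w+\sum_{i=1}^k\|\zeta_i^N\|_w+N\|\Xi_{k+1}^N\|_{\mathcal X}+N\|\Pi_T^N\|_{\mathcal X}.
\]
By Jensen's inequality, the exponential moments of the last two terms are bounded uniformly in $T$. The $\zeta_i^N$ are independent copies of $X^0(N)$. So the inequalities of H\"older and Chebyshev give
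\[
\limsup_{T\to\infty}\frac1T\log\PP\big(W_1(\Pi_T,\Pi_T^N)>\delta\big)\leq-\lambda\delta+\frac{a_{3\lambda}(N)}{3N}.
\]
Let $N\to\infty$, using Proposition \ref{sub}, and then let $\lambda\to\infty$.\qed

\subsection{Proof of (b) in Condition \ref{cond}}

Put
\[
\gamma_N(M)=\inf_{\lambda>0}\frac1\lambda\Big(M+\frac{a_\lambda(N)}N\Big).
\]
By Proposition \ref{sub}, $\gamma_N(M)\to0$ as $N\to\infty$, for every $M$.

\emph{Step 1: the stationary temperature.} Let $\Q'$ be a $\tau^N$-invariant probability measure which is absolutely continuous with respect to $\PP$ on every finite set of coordinates. Assume $R(\Q'_N\|\PP_N)\leq NM$. The inequality \eqref{K} on a bounded interval involves finitely many coordinates, so it holds $\Q'$-a.s. By invariance, \eqref{K} and \eqref{ent},
\begin{align}
\sum_{i\geq0}\E_{\Q'}\int_0^N\big\|\Psi(X^{-(i+1)N})-\Psi(X^{-iN})\big\|_gdt
&=\E_{\Q'}\int_N^\infty\|\Psi(X^0)-\Psi(X^N)\|_gdt\notag\\
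&\leq\E_{\Q'}\|X^0(N)\|_w\leq N\gamma_N(M).\label{series}
\end{align}
Take $N=1$ and $\Q'=\Q\in\mathcal S^M$. By \eqref{ent} and Lemma \ref{exp}, $\E_\Q\int_0^1\|\Psi(X^0)\|_gdt<\infty$. So \eqref{series} shows that $\Psi(X^a)$ converges in $L^1([0,1];\B)$ as $a\to-\infty$, both $\Q$-a.s.\ and in $L^1(\Q)$. By shift invariance the same holds on every unit interval. This proves Theorem \ref{main}(a). Moreover, $\vartheta^*(t,\tau\omega)=\vartheta^*(t+1,\omega)$.

\emph{Step 2: approximation of $\Gamma$.} Let $\Q'$ be as in Step 1, and suppose that
\begin{equation}\label{avg}
\Q=\frac1N\sum_{l=0}^{N-1}\Q'\circ\tau^{-l}
\end{equation}
belongs to $\mathcal S$. Since $\Q'\leq N\Q$, the limit $\vartheta^*$ also exists $\Q'$-a.s., and
\[
\Gamma(\Q)=\E_{\Q'}\frac1N\int_0^N\delta_{\vartheta^*(t)}dt .
\]
On $[0,N]$, the difference $\vartheta^*-\Psi(X^0)$ is the sum of the differences in \eqref{series}. Hence
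\begin{equation}\label{close}
W_1\big(\Gamma(\Q),\E_{\Q'}\Xi_1^N\big)\leq\gamma_N(M).
\end{equation}

\emph{Step 3: proof of (b1) and (b2).} For $\Q\in\mathcal S^M$ we may take $\Q'=\Q$ in \eqref{close}, for every $N$. This gives (b2) with $\pi_N=\E_\Q\Xi_1^N$. It also shows that $\Gamma$ is the uniform limit on $\mathcal S^M$ of the maps $\Q\mapsto\E_\Q\Xi_1^N$. It remains to check that these maps are continuous.

Fix $\lambda>0$. Approximate $\Xi_1^N$ first by simple functions and then by continuous ones. By dominated convergence, this produces a bounded continuous $F:\Sigma^N\to\mathcal X$ with $\log\E\exp(\lambda\|\Xi_1^N-F\|_{\mathcal X})\leq1$. By \eqref{ent},
\[
\sup_{\Q\in\mathcal S^M}\|\E_\Q\Xi_1^N-\E_\Q F\|_{\mathcal X}\leq\frac{NM+1}\lambda .
\]
The map $\Q\mapsto\E_\Q F$ is continuous and $\lambda$ is arbitrary. This proves (b1).

\emph{Step 4: proof of (b3).} Suppose that $I_N(\pi)<M$. Choose $q$ on $\Sigma^N$ with $R(q\|\PP_N)\leq NM$ and $\E_q\Xi_1^N=\pi$. Let $\Q'$ be the law under which the consecutive blocks of $N$ coordinates are independent with law $q$, and define $\Q$ by \eqref{avg}. Any $n$ consecutive coordinates meet at most $n/N+2$ blocks. By the convexity of relative entropy,
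\[
R(\Q_n\|\PP_n)\leq(n/N+2)NM,
\]
so $\Q\in\mathcal S^M$. By \eqref{close}, $\pi$ lies within distance $\gamma_N(M)$ of $\Gamma(\mathcal S^M)$. This set is compact by (b1), and $\gamma_N(M)\to0$. So (b3) follows.\qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{rec}}\label{S6}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The barycentre map $\mathcal P_1(\B)\to\B$ is Lipschitz, so an LDP holds by the contraction principle. We identify its rate function along the integers. Put $\Theta=\int_0^N\Psi(X)dt$. The equation gives $-L\Theta=x+Z(N)-X(N)\in L^2$. Therefore
\[
\Theta-\kappa G_\kappa\Theta=G_\kappa\big(x+Z(N)-X(N)\big).
\]
By \eqref{kappa}, $\|\kappa G_\kappa\Theta\|_g\leq\langle|\Theta|,\kappa G_\kappa g\rangle\to0$ as $\kappa\downarrow0$. Hence $\Theta=G(x+Z(N)-X(N))$ in $\B$, and \eqref{K} gives
\[
\|\Theta-GZ(N)\|_g\leq2\|x\|_w+\|X^0(N)\|_w .
\]
By Proposition \ref{sub}, $\Theta/N$ and $GZ(N)/N$ are exponentially equivalent. The latter satisfies the LDP with rate function $\bar I$, by Lemma \ref{cramer}. The claim follows from \cite[Theorem 4.2.13]{DZ} and the uniqueness of rate functions.

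(ii) We have $|r-r'|^m\leq2^{m-1}|\Psi(r)-\Psi(r')|$. So the push-forward by $\Psi^{-1}$ is a continuous bijection from $\mathcal P_1(\B)$ onto the Wasserstein space of order $m$ over $L^m(g\mu)$. Apply the contraction principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
We first add a nonnegative source $S$ to the noise. In the Gaussian case, let $S(t)=t\sigma$, where $\sigma$ is a nonzero nonnegative element of the Cameron--Martin space. In the jump case, choose a bounded Borel set $A\subset U$ of nonnegative functions, at positive distance from $0$, with $\nu(A)>0$. On an extension of the probability space, let $S$ be an independent compound Poisson process with L\'evy measure $\nu|_A$.

In both cases $\sigma=\E S(1)$ is nonnegative and nonzero, and $Z'=Z+S$ satisfies \textbf{(H2)}. By Girsanov's theorem, the law of $Z'$ on $[0,T]$ has a density with respect to that of $Z$, and this density has second moment $e^{cT}$ for some $c$. Let $X'$ solve \eqref{eq} with the noise $Z'$.

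We claim that $X\leq X'$. For the approximations \eqref{app}, the source $S$ can only decrease $D=X_n-X_n'$, and
\[
\langle D^+,L_n(\vartheta_n-\vartheta_n')\rangle\leq n\langle D^+,J_n(\vartheta_n-\vartheta_n')^+\rangle\leq C_n|D^+|_2^2 .
\]
So $D^+=0$ by Gronwall's lemma, and the claim follows from \eqref{conv}.

Now suppose that $(\Pi_T)$ satisfies an LDP. Compact subsets of $\mathcal P_1(\B)$ have bounded first moments. So there is a constant $C_*$ such that, for large $T$,
\[
\PP\big(\av_{[0,T]}\|\Psi(X)\|_g\geq C_*\big)\leq e^{-(c+1)T}.
\]
By the change of measure and the Cauchy--Schwarz inequality, the corresponding probability for $X'$ is at most $e^{-T/2}$. Increase $C_*$ according to Lemma \ref{L2}. Then, with probability tending to one, both $X$ and $X'$ satisfy the two assumptions of Lemma \ref{local} on $\Delta=[0,T]$.

Fix $\kappa>0$ and put $v=G_\kappa g\in L^1\cap L^\infty$. We have $Lv\geq-g$ and $\Psi(X')\geq\Psi(X)$. So, on the same event and for almost every $t\leq T$,
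\[
\|X'(t)\|_v+\|X(t)\|_v\geq\langle S(t),v\rangle+\int_0^t\langle\Psi(X')-\Psi(X),Lv\rangle ds\geq\langle S(t),v\rangle-2C_*T .
\]
Average over $t\in[0,T]$ and divide by $T$. By Lemma \ref{local}, the left-hand side becomes at most $2C_0/T+2\eta$, for any $\eta>0$. By the law of large numbers, the right-hand side tends in probability to $\frac12\langle\sigma,v\rangle-2C_*$. Hence $\langle\sigma,G_\kappa g\rangle\leq4C_*$ for every $\kappa>0$. Letting $\kappa\downarrow0$ contradicts $Gg=\infty$.
\end{proof}

\end{document}
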